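\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Natural products and Poincar\'e duality]{Natural Products, Poincar\'e Duality and the Twisted Baum--Connes Assembly Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

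\begin{document}

\begin{abstract}
We determine all natural products on the twisted geometric K-homology of a Hausdorff Lie groupoid. Each is given on cycles by a fibre product multiplied by one further K-theory class, and each is associative. The further class cannot be omitted: we show by an example that the product proposed by B\'arcenas, Carrillo Rouse and Vel\'asquez is not well defined in general. A product with a unit exists exactly when the groupoid satisfies Poincar\'e duality in K-theory, and we characterize the countable groups for which this happens. Such a product passes, with its unit, to the K-theory of reduced crossed products if and only if the assembly map is bijective for all coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The twisted K-theory of a proper groupoid carries a product $\bullet$ under which twistings add. It was introduced for orbifolds by Adem and Ruan \cite{AR} and for proper Lie groupoids by Tu, Xu and Laurent-Gengoux \cite{TXL}, and it is the first step in the construction of fusion products \cite{FHT,TX}. When a Lie groupoid $G\rightrightarrows M$ is not proper, there is no evident way to multiply classes in the groups $K_*(C^*_r(G,\alpha))$. B\'arcenas, Carrillo Rouse and Vel\'asquez \cite{BCV} proposed to work instead on the left-hand side of the twisted Baum--Connes map of \cite{CW}. This is the group $K^{geo}_*(G,\alpha)$ generated by pairs $(X,x)$, with $X$ a proper $G$-manifold and $x$ a twisted equivariant K-theory class on $X$. Their main theorem asserts that, for every Lie groupoid, the formula
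\begin{equation}\label{naive}
(X,x)\cdot(Y,y)=(X\times_MY,\ \pi_X^*x\bullet\pi_Y^*y)
\end{equation}
defines an associative product $K^{geo}_*(G,\alpha)\times K^{geo}_*(G,\beta)\to K^{geo}_*(G,\alpha+\beta)$.

For non-proper groupoids this statement has to be corrected. The class in \eqref{naive} need not have $G$-compact support. Even when all manifolds involved are $G$-compact, the formula need not respect the relations between cycles (Proposition \ref{counter}). In this paper we find the correct formula, show that it accounts for every natural product, and decide when there is a unit.

We now describe the results. The group $K^{geo}_0(G;A)$ makes sense for any $G$-$C^*$-algebra $A$, and is a functor on Le Gall's category $KK^G$. Twistings and degrees are special coefficients. Tensor products are taken over $M$, and $\one=C_0(M)$.

\begin{definition}\label{defprod}
Let $L$ be a $G$-algebra. An \emph{$L$-product} is a family of biadditive maps
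\[
K^{geo}_0(G;A)\times K^{geo}_0(G;B)\longrightarrow K^{geo}_0(G;A\otimes L\otimes B)
\]
which is natural in $A$ and in $B$ for morphisms of $KK^G$.
\end{definition}

If $L$ is the $d$-fold suspension of a twisting $\tau$, an $L$-product restricts to maps
\[
K^{geo}_i(G,\alpha)\times K^{geo}_j(G,\beta)\longrightarrow K^{geo}_{i+d+j}(G,\alpha+\tau+\beta).
\]
The products sought in \cite{BCV} have $L=\one$. Call a $G$-compact $G$-space a \emph{support} if it maps equivariantly to some proper $G$-manifold, and put
\[
\Theta(G;L)=\varprojlim_{Z,Z'}K^0_G(Z\times_MZ';L).
\]
Here $Z,Z'$ run over the category of supports, and K-theory always has $G$-compact supports. The main theorem is the following.

\begin{theorem}\label{main}
Let $G$ be any Hausdorff Lie groupoid and $L$ any $G$-algebra.
\begin{enumerate}
\item For every $\theta\in\Theta(G;L)$, the formula
\begin{equation}\label{correct}
(X,x)\cdot_\theta(Y,y)=(X\times_MY,\ \pi_X^*x\bullet\theta\bullet\pi_Y^*y)
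\end{equation}
gives a well-defined $L$-product.
\item Every $L$-product is of this form, for exactly one $\theta$.
\item Every $L$-product is associative.
\end{enumerate}
\end{theorem}

If $G$ is proper, one may take $\theta=1$ and recover \eqref{naive}. If the classifying space for proper actions is a manifold, there is a canonical intersection product (Proposition \ref{manifold}). On the other hand, for $G=\bigoplus_{\mathbb N}\Z$ every $L$-product is zero, whatever $L$ is (Example \ref{zero}). So no theorem can provide a nonzero natural product for all Lie groupoids, and it remains to say which groupoids have a good one.

The groups
\[
\RR(C)=\varprojlim_ZK^0_G(Z;C)
\]
have a cup product, and act by cap products $\phi\cap-\colon K^{geo}_0(G;B)\to K^{geo}_0(G;C\otimes B)$. An \emph{inverse pair} consists of $G$-algebras $L,L'$ and a class $\epsilon\in KK^G(L\otimes L',\one)$ such that $1_A\otimes\epsilon$ induces a bijection on $K^{geo}_0$ for all $A$. Opposite twistings are an example. An element $e\in K^{geo}_0(G;L')$ is a \emph{unit} of an $L$-product if $(1\otimes\epsilon)_*(x\cdot e)=x$ for all $x$. It is a \emph{fundamental class} if
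\[
\RR(C)\longrightarrow K^{geo}_0(G;C\otimes L'),\qquad\phi\longmapsto\phi\cap e,
\]
is bijective for all $C$. We say that $G$ \emph{has a unital product} if, for some inverse pair, some $L$-product has a unit.

\begin{theorem}\label{units}
Fix an inverse pair. An element $e\in K^{geo}_0(G;L')$ is a unit of some $L$-product if and only if it is a fundamental class. In that case the product is unique, it is Poincar\'e dual to the cup product, and it generates $\Theta(G;L)$ as a free module of rank one over $\RR(\one)$. It is commutative if the flip of $L\otimes L$ is the identity in $KK^G$, for instance if $L$ is a twisting.
\end{theorem}

For discrete groups we make the criterion explicit, with no finiteness assumption.

\begin{theorem}\label{discrete}
Let $\Gamma$ be a countable group.
\begin{enumerate}
\item $\Gamma$ has a unital product if and only if $K^{geo}_0(\Gamma;-)\cong KK^\Gamma(D,-)$ for a $\Gamma$-algebra $D$ which is $\otimes$-invertible in $KK^K$ for every finite subgroup $K$.
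\item If $\Gamma$ has a unital product, it is a Poincar\'e duality group over $\Q$.
\item If $B\Gamma$ is a finite complex, $\Gamma$ has a unital product if and only if $K^0(E\Gamma)\oplus K^1(E\Gamma)\cong\Z$. This holds if $\Gamma$ is a Poincar\'e duality group over $\Z$. It also holds for some groups which are not.
\end{enumerate}
\end{theorem}

It is asked in \cite{BCV} whether products can be constructed directly on the K-theory of the twisted $C^*$-algebras, compatibly with the assembly map $\mu$. For natural products the answer is as follows. We define $L$-products and units on $K_0(-\rtimes_rG)$ as above, and say that $\star$ \emph{extends} $\cdot$ if $\mu(x\cdot y)=\mu(x)\star\mu(y)$ for all $x,y$.

\begin{theorem}\label{transfer}
Let $G$ be a Hausdorff Lie groupoid.
\begin{enumerate}
\item Every $L$-product on $K_0(-\rtimes_rG)$ extends exactly one $L$-product on $K^{geo}_0$.
\item If $\mu$ has a natural left inverse, every $L$-product on $K^{geo}_0$ has an associative extension.
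\item A product with unit $e$ has an extension if and only if $\mu$ has a natural left inverse. It has an extension with unit $\mu(e)$ if and only if $\mu$ is bijective for all coefficients.
\end{enumerate}
\end{theorem}

The proofs rest on three facts:
\begin{enumerate}
\item the assembly map is bijective for algebras over a proper manifold (Lemma \ref{proper});
\item geometric K-homology is a colimit of representable functors (Proposition \ref{colimit});
\item any two natural operators on it commute (Lemma \ref{operators}).
\end{enumerate}
The first two are forms of Kasparov's duality \cite{Ka}, as developed for groupoids by Emerson and Meyer \cite{EM2}. We prove the versions that we need. For discrete groups the comparison of geometric with analytic cycles is due to Baum, Higson and Schick \cite{BHS}. That a Poincar\'e duality isomorphism produces a product is classical. For connected semisimple groups, Fok and Mathai \cite{FM} obtain ring structures in this spirit from a maximal compact subgroup. What is added here is the classification, the automatic associativity and the converse statements. Theorem \ref{discrete}(1) is analogous to Klein's characterization of Poincar\'e duality groups by their dualizing spectra \cite{Kl}. Its proof uses the methods of Meyer and Nest \cite{MN}, and the example in (3) uses the reflection groups of Davis \cite{Da}.

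We do not treat non-Hausdorff groupoids. Apart from Proposition \ref{counter}, we say nothing about products which are not natural in the coefficients. The last section collects the consequences for the total twisted K-groups.

\section{Preliminaries on groupoids and twisted K-theory}

Throughout, $G\rightrightarrows M$ is a second countable Hausdorff Lie groupoid. Spaces are locally compact, Hausdorff and second countable, except for classifying spaces of discrete groups. A \emph{$G$-algebra} is a separable $C^*$-algebra with an action of $G$ in the sense of \cite{LG}.

The category $KK^G$ is additive and symmetric monoidal under the maximal tensor product $\otimes$ over $C_0(M)$; see \cite{LG} and \cite[\S\S2--3]{EM2}. We compose morphisms from right to left, and we permute tensor factors without notice when no ambiguity results. By descent,
\[
\FF(A)=K_0(A\rtimes_rG)
\]
is an additive functor on $KK^G$. We write $SA=C_0(\R)\otimes A$. A twisting $\alpha$ determines an equivariant bundle of algebras of compact operators over $M$, whose section algebra is denoted by $A_\alpha$. Thus $\FF(S^iA_\alpha)=K_i(C^*_r(G,\alpha))$.

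For a $G$-space $X$, an \emph{algebra over $X$} is an $X\rtimes G$-algebra. The category $KK^{X\rtimes G}$ is symmetric monoidal under $\otimes_X$. A $G$-map $X\to Y$ gives a forgetful functor $KK^{X\rtimes G}\to KK^{Y\rtimes G}$, and $A\mapsto C_0(X)\otimes A$ is a monoidal functor $KK^G\to KK^{X\rtimes G}$. For proper $X$ we put
\[
K^0_G(X;A)=\FF(C_0(X)\otimes A).
\]
If $Z$ is proper and $G$-compact, a cut-off function defines a class $1_Z\in\FF(C_0(Z))$. A $G$-map $f\colon Z\to Z'$ between two such spaces is proper, and $f^*1_{Z'}=1_Z$. We use the generalized Green--Julg theorem in the following form.

\begin{theorem}[{\cite[Proposition 6.25]{Tu}, \cite[Theorem 4.2]{EM1}, \cite[\S1]{EM2}}]\label{GJ}
Let $B$ be an algebra over a proper $G$-space $X$. The maps $\xi\mapsto\xi_*1_Z$ define an isomorphism
\[
\varinjlim_{Z\subset X}KK^{X\rtimes G}(C_0(Z),B)\longrightarrow\FF(B),
\]
where $Z$ runs over the $G$-compact subsets of $X$.
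\end{theorem}

We write $\hat b\in KK^{X\rtimes G}(C_0(Z),B)$ for a representative of $b\in\FF(B)$. It is unique up to enlarging $Z$. For $c\in K^0_G(Z;C)$, the \emph{cup product} is
\[
c\bullet b=(1_C\otimes\hat b)_*c\in\FF(C\otimes B).
\]
A class in $K^0_G(X;C)$ acts through its restriction to $Z$. For twistings this is the Kasparov product of \cite[\S6.6]{TXL}.

\section{Pushforward maps and geometric K-homology}

\subsection{Pushforward}

A \emph{proper $G$-manifold} is a manifold $X$ with a smooth proper action whose moment map $X\to M$ is a submersion. Its components may have different dimensions. It is \emph{admissible} if the vertical tangent bundle $T_vX$ has even rank and is equipped with an equivariant $\mathrm{Spin}^c$ structure. Admissible manifolds are closed under fibre products over $M$ and disjoint unions. Every proper $G$-manifold embeds, by the zero section, in the admissible manifold $T_vX$.

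We recall the properties of wrong-way classes for proper actions; see \cite{CS}, \cite[\S4]{Ka}, \cite[\S7]{EM2}, \cite[\S6]{EM3} and \cite[Theorem 4.2]{CW}.
\begin{enumerate}
\item[(P1)] A smooth $G$-map $f\colon X\to Y$, with $X$ admissible and $Y$ admissible or equal to $M$, has a class $f_!\in KK^G(C_0(X),C_0(Y))$. These classes are functorial, and $(f\times_Mg)_!=f_!\otimes g_!$. The class of the moment map is the Dirac class $D_X\in KK^G(C_0(X),\one)$.
\item[(P2)] The class of the diagonal of $X$ lifts to
\[
\delta_X\in KK^{X\rtimes G}(C_0(X),C_0(X)\otimes C_0(X)),
\]
where the target is an algebra over $X$ through its second factor. In $KK^{X\rtimes G}$ one has $(D_X\otimes1)\circ\delta_X=1$.
\end{enumerate}
By (P1), we also have $(1\otimes D_X)\circ\delta_X=1$ in $KK^G$. For an algebra $B$ over $X$, put
\[
\delta_B=\delta_X\otimes_X1_B\in KK^{X\rtimes G}(B,C_0(X)\otimes B).
\]
Then $(D_X\otimes1_B)\circ\delta_B=1_B$. Moreover, $\delta_B$ is natural for morphisms of $KK^{X\rtimes G}$, since $\otimes_X$ is a bifunctor.

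\subsection{The geometric group}

\begin{definition}
The group $\HH(A)=K^{geo}_0(G;A)$ is the direct sum of the groups $K^0_G(X;A)$, over all admissible $X$, modulo the relations $(X,x)\sim(Y,f_!x)$ for smooth $G$-maps $f\colon X\to Y$. We denote classes by $[X,x]$ and put $K^{geo}_i(G,\alpha)=\HH(S^iA_\alpha)$. The \emph{assembly map} is
\[
\mu\colon\HH(A)\to\FF(A),\qquad\mu[X,x]=(D_X\otimes1_A)_*x.
\]
\end{definition}

Then $\HH$ is an additive functor on $KK^G$, the map $\mu$ is natural, and every element of $\HH(A)$ is the class of a single cycle. By factoring $f$ through its graph, one sees that the relations are generated by
\begin{equation}\label{relation}
[X,(1\otimes D_Y\otimes1)_*w]=[Y,(D_X\otimes1\otimes1)_*w],\qquad w\in K^0_G(X\times_MY;A).
\end{equation}

\begin{remark}
As in \cite[II.10]{Co}, we let the class $x$ have $G$-compact support, whereas \cite{BCV} asks that $X$ itself be $G$-compact. For Lie groups this changes nothing, as one sees by doubling a $G$-compact neighbourhood of the support. For groupoids the wider class of cycles is needed: if $G=M$ is a connected non-compact manifold, no nonempty compact manifold submerses to $M$. Proposition \ref{counter} applies to both conventions.
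\end{remark}

\begin{lemma}\label{proper}
If $B$ is an algebra over an admissible manifold $X$, then $\mu\colon\HH(B)\to\FF(B)$ is bijective, and $\mu^{-1}(b)=[X,\delta_{B*}b]$. Moreover, for every cycle,
\begin{equation}\label{cycle}
[X,x]=(D_X\otimes1_A)_*\mu^{-1}(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu[X,\delta_{B*}b]=b$ by (P2). Given $y\in K^0_G(Y;B)$, apply \eqref{relation} to $w=(1\otimes\delta_B)_*y$. Its pushforward to $Y$ is $y$, and its pushforward to $X$ is $\delta_{B*}\mu[Y,y]$. This proves the first assertion. For the second, take $B=C_0(X)\otimes A$ and use $(1\otimes D_X)\circ\delta_X=1$.
\end{proof}

\subsection{Supports}

Supports form an essentially small category, whose morphisms are the continuous $G$-maps. If $Z$ is a support, every algebra over $Z$ is an algebra over some admissible manifold. Hence we may define
\[
e_Z=\mu^{-1}(1_Z)\in\HH(C_0(Z)).
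\]
For a map $f\colon Z\to Z'$, the homomorphism $f^*$ carries $e_{Z'}$ to $e_Z$.

\begin{proposition}\label{colimit}
The maps $\xi\mapsto\xi_*e_Z$ define a natural isomorphism
\[
\kappa\colon\TT(A):=\varinjlim_ZKK^G(C_0(Z),A)\longrightarrow\HH(A),
\]
where the colimit is over all supports.
\end{proposition}

\begin{proof}
For an algebra $B$ over an admissible $X$, define $\rho^X\colon\FF(B)\to\TT(B)$ by $b\mapsto[\hat b]$. This map is natural for morphisms of $KK^{X\rtimes G}$. Since $\mu(\hat b_*e_Z)=b$, we have $\kappa\rho^X=\mu^{-1}$.

If $f\colon X\to Y$ is a $G$-map and $B$ is viewed as an algebra over $Y$, then $\rho^Y=\rho^X$. Indeed, $\hat b\circ f^*\in KK^{Y\rtimes G}(C_0(f(Z)),B)$ represents $b$, and it has the same class as $\hat b$ in $\TT(B)$. In particular, for an algebra over $X\times_MY$ we have $\rho^X=\rho^{X\times_MY}=\rho^Y$.

Define
\[
\lambda[X,x]=(D_X\otimes1_A)_*\rho^X(x).
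\]
The two sides of \eqref{relation} are sent to $(D_X\otimes D_Y\otimes1)_*\rho^X(w)$ and $(D_X\otimes D_Y\otimes1)_*\rho^Y(w)$, which are equal. So $\lambda\colon\HH\to\TT$ is a well-defined natural transformation. By \eqref{cycle}, $\kappa\lambda$ is the identity.

Let $B$ be an algebra over $X$. Then $C_0(X)\otimes B$ is an algebra over $X\times_MX$, and its two structures over $X$ give the same map $\rho$. The first structure is the one used to define $\lambda$, and $\delta_B$ is linear for the second. Hence
\[
\lambda\mu^{-1}(b)=(D_X\otimes1)_*\rho(\delta_{B*}b)=(D_X\otimes1)_*\delta_{B*}\rho^X(b)=\rho^X(b).
\]
Taking $B=C_0(Z)$ and $b=1_Z$ gives $\lambda(e_Z)=[1_{C_0(Z)}]$. By naturality, $\lambda\kappa$ is the identity.
\end{proof}

Thus every element of $\HH(A)$ has the form $\xi_*e_Z$. By the Yoneda lemma, a natural transformation from $\HH$ to an additive functor $\Phi$ is the same as a compatible family of elements of the groups $\Phi(C_0(Z))$, namely its values on the $e_Z$.

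\section{Products on the twisted K-homology of a Lie groupoid}

\subsection{The uncorrected formula}

\begin{proposition}\label{counter}
Let $G=S^2\rtimes\Z$, where $\Z$ acts on the Riemann sphere by $z\mapsto2z$, and let $X=\C^\times\subset S^2$. Then $X$ is admissible and $G$-compact, and $X\times_{S^2}X=X$. There are $x,y\in K^1_G(X)$ with
\[
[X,x]=0\qquad\text{and}\qquad[X,x\bullet y]\ne0.
\]
The same holds if only $G$-compact manifolds are allowed as cycles. So no product on $K^{geo}_*(G)$ satisfies \eqref{naive} for all pairs of cycles with $G$-compact fibre product.
\end{proposition}

\begin{proof}
For any admissible $W$, the group $\Z$ acts freely and properly on $W$, and $K^*_G(W)=K^*(W/\Z)$. The manifold $W/\Z$ has a $\mathrm{Spin}^c$ structure coming from $T_vW$ and the complex structure of $S^2$. Pushforwards become the usual Gysin maps. Hence pushing forward from $W/\Z$ to a point defines a homomorphism $\operatorname{ind}\colon K^{geo}_0(G)\to\Z$.

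The quotient $X/\Z$ is a torus. Let $i,j\colon S^1\to X/\Z$ parametrize the images of the unit circle and of the positive real axis. Put $x=i_!1$ and $y=j_!1$. The two curves meet transversally in one point, so $\operatorname{ind}[X,x\bullet y]=\pm1$.

Let $X'=S^2\times\R\times S^1$, with generator of $\Z$ acting by $(z,t,u)\mapsto(2z,t+1,u)$. It is admissible and $G$-compact. Consider the $G$-map
\[
g\colon X\to X',\qquad g(z)=(z,\log_2|z|,1).
\]
It sends the unit circle into $S^2\times\{0\}\times\{1\}$, so the induced loop $g\circ i$ in $X'/\Z$ is null-homotopic. Therefore $g_!x=(g\circ i)_!1$ comes from $K^1(\mathrm{pt})=0$. So $[X,x]=[X',0]=0$.
\end{proof}

The argument in \cite[\S\S5--6]{BCV} uses the identity $f_!(x\bullet y)=f_!x\bullet f_!y$. This fails already for $x=y=1$ and the inclusion $f$ of a point in $S^2$.

\subsection{The product of two cycles}

Let $\theta=(\theta_{Z,Z'})\in\Theta(G;L)$, so that
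\[
\theta_{Z,Z'}\in\FF(C_0(Z)\otimes L\otimes C_0(Z')).
\]
Let $x\in K^0_G(X;A)$ and $y\in K^0_G(Y;B)$ have representatives $\hat x$ and $\hat y$ on $Z\subset X$ and $Z'\subset Y$. The class in \eqref{correct} is
\[
\pi_X^*x\bullet\theta\bullet\pi_Y^*y:=(\hat x\otimes1_L\otimes\hat y)_*\theta_{Z,Z'}\in K^0_G(X\times_MY;A\otimes L\otimes B).
\]
This is the Kasparov product over $X\times_MY$ of the three classes. The $G$-compact support is supplied by $\theta$.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Given an $L$-product, put
\[
\theta_{Z,Z'}=\mu(e_Z\cdot e_{Z'}).
\]
By naturality these classes form an element of $\Theta(G;L)$. By Lemma \ref{proper} and naturality again,
\begin{equation}\label{yoneda}
\xi_*e_Z\cdot\eta_*e_{Z'}=(\xi\otimes1_L\otimes\eta)_*\mu^{-1}(\theta_{Z,Z'}).
\end{equation}
So $\theta$ determines the product.

Conversely, let $\theta\in\Theta(G;L)$. The right-hand side of \eqref{yoneda} is biadditive and natural in $(\xi,\eta)$, and it is compatible with maps of supports in each variable. By Proposition \ref{colimit} it defines an $L$-product, whose associated family is $\theta$.

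It remains to evaluate this product on cycles. By \eqref{cycle}, $[X,x]=(D_X\otimes1)_*\hat x_*e_Z$, and similarly for $y$. Since $D_X\otimes D_Y=D_{X\times_MY}$, formula \eqref{yoneda} gives
\[
[X,x]\cdot[Y,y]=(D_{X\times_MY}\otimes1)_*\mu^{-1}\bigl((\hat x\otimes1_L\otimes\hat y)_*\theta_{Z,Z'}\bigr).
\]
By \eqref{cycle}, applied to $X\times_MY$, this is the class \eqref{correct}.
\end{proof}

\subsection{Associativity}

An \emph{operator with coefficients in $C$} is a natural transformation $\HH(-)\to\HH(C\otimes-)$. By Proposition \ref{colimit} and Lemma \ref{proper}, the operators with coefficients in $C$ correspond to the elements of $\RR(C)$, by the rule
\[
\phi_Z=\mu(\phi\cap e_Z).
\]
This defines the cap product. If $B$ is an algebra over a proper $G$-manifold and $b\in\FF(B)$ is represented on $Z$, naturality gives
\begin{equation}\label{cap}
\mu(\phi\cap\mu^{-1}b)=(1_C\otimes\hat b)_*\phi_Z=\phi_Z\bullet b.
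\end{equation}
In particular, composition of operators is the cup product on $\RR$.

\begin{lemma}\label{operators}
Any two operators $\phi\in\RR(C)$ and $\psi\in\RR(C')$ commute, up to the flip $C\otimes C'\cong C'\otimes C$.
\end{lemma}

\begin{proof}
It suffices to evaluate on $e_Z$. Theorem \ref{GJ}, applied to $Z$, gives representatives $\hat\phi$ and $\hat\psi$ of $\phi_Z$ and $\psi_Z$ in $KK^{Z\rtimes G}$. By Lemma \ref{proper}, $\phi\cap e_Z=\hat\phi_*e_Z$ and $\psi\cap e_Z=\hat\psi_*e_Z$. Naturality of $\phi$ gives
\[
\phi\cap(\psi\cap e_Z)=(1_C\otimes\hat\psi)_*\hat\phi_*e_Z=(\hat\phi\otimes_Z\hat\psi)_*e_Z.
\]
The last expression is symmetric, because $\otimes_Z$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $x\in\HH(A)$, $y\in\HH(B)$ and $z\in\HH(C)$. Left multiplication $l_x$ by $x$ is an operator with coefficients in $A\otimes L$. Right multiplication $r_z$ by $z$ is, after a flip, an operator with coefficients in $L\otimes C$. By Lemma \ref{operators},
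\[
x\cdot(y\cdot z)=l_xr_z(y)=r_zl_x(y)=(x\cdot y)\cdot z
\]
in $\HH(A\otimes L\otimes B\otimes L\otimes C)$.
\end{proof}

\begin{example}
If $G$ is proper, all the spaces $Z\times_MZ'$ are $G$-compact. The classes $1_{Z\times_MZ'}$ form an element of $\Theta(G;\one)$, for which \eqref{correct} is \eqref{naive}. This choice is available only for proper groupoids. Indeed, for compact $V\subset M$ the space $Z=s^{-1}(V)\subset G$ is a support, and $(Z\times_MZ)/G\cong r^{-1}(V)\cap s^{-1}(V)$.
\end{example}

\begin{example}\label{zero}
For $\Gamma=\bigoplus_{\mathbb N}\Z$ we have $\Theta(\Gamma;L)=0$ for every $L$. Since $B\Gamma$ is the union of the tori $(S^1)^n$, every support maps to one of the manifolds
\[
Z_n=\Gamma\times_{\Z^n}\R^n=\R^n\times\textstyle\bigoplus_{k>n}\Z.
\]
So it suffices to show that $\theta_{Z_n,Z_n}=0$. By imprimitivity, $\FF(B\otimes C_0(Z_n))=K_0((B\otimes C_0(\R^n))\rtimes\Z^n)$, naturally in $B$. As a $\Z^n$-map, the inclusion $Z_n\subset Z_{n+1}$ is the product of an identity map with the inclusion $\Z\subset\R$ of trivial $\Z^n$-spaces. The restriction $C_0(\R)\to C_0(\Z)$ vanishes in $KK$, because $K_1(C_0(\Z))=0$. Hence $\theta_{Z_n,Z_n}$, which is the restriction of $\theta_{Z_{n+1},Z_n}$, is zero.
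\end{example}

\section{Units and Poincar\'e duality}

We abbreviate $(1\otimes\epsilon)_*$ to $\epsilon_*$. An $L$-product is the same as a natural map $\HH(A)\to\RR(A\otimes L)$, namely $x\mapsto l_x$.

\begin{proof}[Proof of Theorem \ref{units}]
Suppose that $e$ is a unit. If $\phi\cap e=0$, Lemma \ref{operators} gives, for all $y$,
\[
\phi\cap y=\epsilon_*\bigl(\phi\cap(l_y\cap e)\bigr)=\epsilon_*\bigl(l_y\cap(\phi\cap e)\bigr)=0.
\]
So $-\cap e$ is injective. The composite
\begin{equation}\label{PD}
\HH(A)\xrightarrow{\ l\ }\RR(A\otimes L)\xrightarrow{-\cap e}\HH(A\otimes L\otimes L')\xrightarrow[\cong]{\ \epsilon_*\ }\HH(A)
\end{equation}
is the identity. So $-\cap e$ is surjective for coefficients of the form $A\otimes L$. For general $C$, take $A=C\otimes L'$. The morphism $C\otimes L'\otimes L\to C$ given by $\epsilon$ induces a bijection on $\HH(-\otimes L')$. By naturality, $-\cap e$ is surjective for $C$ as well. Thus $e$ is a fundamental class.

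Conversely, let $e$ be a fundamental class. There is exactly one natural map $l$ for which \eqref{PD} is the identity, and it is bijective. So there is exactly one $L$-product with unit $e$. By associativity $l_{x\cdot y}=l_x\bullet l_y$, so $l$ identifies this product with the cup product.

Let $\star$ be any $L$-product. Then $x\mapsto\epsilon_*(x\star e)$ is an operator $\phi\in\RR(\one)$. The products $x\star y$ and $(\phi\cap x)\cdot y$ agree for $y=e$. They therefore agree for all $y$, since $-\cap e$ is injective. Setting $y=e$ also shows that $\phi$ is unique.

Finally, Lemma \ref{operators} gives $x\cdot(y\cdot e)=y\cdot(x\cdot e)$, after exchanging $A\otimes L$ with $B\otimes L$. If the flip of $L\otimes L$ is the identity, it is enough to exchange $A$ with $B$. Applying $\epsilon$ to the last two factors then gives $x\cdot y=y\cdot x$. For a twisting, the flip is implemented by an invariant unitary multiplier, the fibrewise flip of Hilbert spaces, so it is the identity in $KK^G$.
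\end{proof}

The following proposition gives the main source of examples. No orientability is assumed.

\begin{proposition}\label{manifold}
Suppose that a proper $G$-manifold $E$, of fibre dimension $n$, is a classifying space for proper actions. Then there are a $\otimes$-invertible object $L$ of $KK^G$, a natural isomorphism $\pi\colon\HH(A)\to K^0_G(E;A\otimes L)$ and an $L$-product with
\[
\pi(x\cdot y)=\pi(x)\bullet\pi(y).
\]
If $E$ is $G$-compact, this product has a unit. If $T_vE$ is equivariantly $\mathrm{Spin}^c$, one can take $L=S^n\one$, and $L=\one$ when $n$ is even.
\end{proposition}

\begin{proof}
\emph{Step 1.} The admissible manifold $X=T_vE$ is also a classifying space. We show that $j\colon K^0_G(X;A)\to\HH(A)$, $x\mapsto[X,x]$, is bijective. Every support maps to $X$, uniquely up to homotopy, and such maps and homotopies have $G$-compact image. So the colimit in Proposition \ref{colimit} may be taken over the $G$-compact subsets $Z\subset X$. Define
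\[
k(\xi_*e_Z)=(1\otimes\xi)_*\delta_{C_0(Z)*}1_Z\in K^0_G(X;A).
\]
Lemma \ref{proper} gives $jk=1$. By \eqref{cycle} and the naturality of $\delta$,
\[
kj(x)=(1\otimes D_X\otimes1)_*(1\otimes\hat x)_*\delta_{C_0(Z)*}1_Z=(1\otimes D_X\otimes1)_*(\delta_X\otimes1)_*x=x.
\]

\emph{Step 2.} We find an invertible $L$ with $C_0(T_vE)\cong C_0(E)\otimes L$ in $KK^{E\rtimes G}$. In the $\mathrm{Spin}^c$ case this is the Thom isomorphism.

In general, apply the universal property of $E$ to the proper $G$-spaces $G$ and $G\times_ME$, and restrict to units. This shows that $p\colon E\to M$ is a fibre homotopy equivalence. So $E\rtimes G\to G$ is a homotopy equivalence in each degree of the nerves, and induces an isomorphism on groupoid cohomology with coefficients in $\Z/2$. Hence the class $w_1(T_vE)$ comes from an equivariant double cover of $M$. Adding a trivial line to the associated line bundle if necessary, we get a Euclidean $G$-bundle $V$ over $M$ such that $T_vE\oplus p^*V$ is oriented and of even rank. The class $w_2$ of this sum also comes from $G$. It therefore determines a twisting $\tau$ of $G$ of order at most two; see \cite{Tu2} for the identification of twistings with groupoid cohomology classes.

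The twisted Thom isomorphism \cite[Appendix A]{CW} gives $C_0(T_vE)\otimes C_0(V)\cong C_0(E)\otimes A_\tau$ in $KK^{E\rtimes G}$. Since $V\oplus V$ is a Hermitian bundle, $C_0(V)\otimes C_0(V)\cong\one$ in $KK^G$ \cite{LG}. So $L=C_0(V)\otimes A_\tau$ will do.

\emph{Step 3.} Steps 1 and 2 give the isomorphism $\pi$. Pulling $\pi(x)$ back along the maps from supports to $E$ gives an element $l_x\in\RR(A\otimes L)$, natural in $x$. Put $x\cdot y=l_x\cap y$. By \eqref{cycle}, $\pi^{-1}$ is $\mu^{-1}$ followed by the map induced by a morphism $C_0(E)\otimes L\to\one$. So \eqref{cap} and the naturality of $l_x$ give $\pi(x\cdot y)=\pi(x)\bullet\pi(y)$.

Choose equivalences $\epsilon\colon L\otimes L'\to\one$ and $\eta\colon\one\to L'\otimes L$ with $(\epsilon\otimes1)(1\otimes\eta)=1_L$. If $E$ is $G$-compact, then $e=\pi^{-1}(\eta_*1_E)$ satisfies $\epsilon_*(x\cdot e)=x$.
\end{proof}

\begin{example}\label{examples}
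(1) For proper $G$, take $E=M$. We recover the product of \cite{AR,TXL}.

(2) Let $G$ be a Lie group with finitely many components and maximal compact subgroup $K$. Take $E=G/K$. There is a unital product, and $\RR(\one)$ is the representation ring $R(K)$. So the $L$-products form a free $R(K)$-module of rank one. Those with a unit are its generators.

(3) If a closed subgroup $G'$ of such a group acts on a manifold $N$, take $E=N\times G/K$ for the groupoid $N\rtimes G'$. There is a unit when $N$ and $G/G'$ are compact.

(4) For the free group on two generators, take for $E$ the universal cover of a punctured torus. This gives a nonzero product with $L=\one$, which induces the intersection form on $K^{geo}_1$. By Theorem \ref{discrete}(2), no product for this group has a unit.
\end{example}

\section{Discrete groups}

Let $\Gamma$ be a countable group, and let $Z_1\subset Z_2\subset\cdots$ be its barycentrically subdivided Rips complexes. They are $\Gamma$-finite and proper, and their union is contractible. Every $\Gamma$-compact proper space maps to some $Z_n$, and two such maps are homotopic in some larger $Z_m$ \cite{BCH}.

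Each $Z_n$ is a support. Indeed, by \cite[\S2]{LO} there is a Hermitian $\Gamma$-bundle over $Z_n$, of some rank $k$, on whose fibres the isotropy groups act faithfully. The group $\Gamma$ acts freely on its frame bundle $Q$. The quotient $Q/\Gamma$ is a finite $U(k)$-CW complex, hence an equivariant retract of an invariant open subset $O$ of a representation \cite[\S5.2]{tD}. Pull the covering $Q\to Q/\Gamma$ back to $O$ and divide by the free action of $U(k)$. The result is a proper $\Gamma$-manifold containing $Z_n$.

Write $D_n=C_0(Z_n)$, and let $r_{mn}\colon D_m\to D_n$ be the restrictions. Proposition \ref{colimit} becomes
\[
\HH(A)=\varinjlim_nKK^\Gamma(D_n,A),
\]
and $\mu$ is the usual analytic assembly map.

Let $K$ be $\Gamma$ or a finite subgroup. Let $\CC_K$ be the localizing subcategory of the triangulated category $KK^K$ generated by the algebras $C_0(K/K')$, with $K'$ finite. Call a morphism a \emph{weak equivalence} if it induces bijections on all the groups $KK^K(S^jC_0(K/K'),-)$. We use the following facts from \cite[\S\S2, 3, 6]{MN} and \cite[\S2]{DA}.
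\begin{enumerate}
\item[(B1)] Induction from a finite subgroup is left adjoint to restriction, and $\Ind(B)\otimes A\cong\Ind(B\otimes A)$. The generators of $\CC_K$ are compact. The categories $\CC_K$ are closed under retracts, tensor products, induction and restriction. A weak equivalence induces a bijection on $KK^K(B,-)$ for all $B\in\CC_K$.
\item[(B2)] A contravariant cohomological functor on $\CC_K$ is representable if it sends countable sums to products and has countable values on the generators and their suspensions.
\item[(B3)] For finite $K$, the generators are self-dual. The compact objects of $\CC_K$ are dualizable, with duals in $\CC_K$.
\end{enumerate}
The filtration by skeleta shows that $D_n\in\CC_\Gamma$.

Suppose that $\HH\cong KK^\Gamma(D,-)$, with universal element $u\in\HH(D)$. Write $e_{Z_n}=p_{n*}u$ with $p_n\in KK^\Gamma(D,D_n)$. After discarding finitely many $Z_n$, we can also write $u=q_*e_{Z_1}$ with $q\in KK^\Gamma(D_1,D)$. Then
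\begin{equation}\label{pro}
r_{mn}p_m=p_n,\qquad qp_1=1,\qquad p_nqr_{m1}=r_{mn}\ \text{ for $m$ large in terms of $n$}.
\end{equation}
The last identity holds because both sides carry $e_{Z_m}$ to $e_{Z_n}$. Thus $D$ is a retract of $D_1$, it lies in $\CC_\Gamma$, and it is pro-isomorphic to the tower $(D_n)$. By the Yoneda lemma,
\begin{equation}\label{RD}
-\cap u\colon\RR(C)\longrightarrow\HH(C\otimes D)\quad\text{is bijective for all }C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{discrete}(1)]
Suppose that an $L$-product has a unit $e=\xi_*e_Z$. For $x\in\HH(A)$, Lemma \ref{proper} and Theorem \ref{GJ} give a unique
\[
w(x)\in KK^{Z\rtimes\Gamma}(C_0(Z),A\otimes L\otimes C_0(Z))\quad\text{with}\quad w(x)_*e_Z=x\cdot e_Z.
\]
Put $\sigma(x)=(1_A\otimes\epsilon)(1\otimes1\otimes\xi)w(x)\in KK^\Gamma(C_0(Z),A)$. Then $\sigma$ is natural, and $\sigma(x)_*e_Z=\epsilon_*(x\cdot e)=x$. So $\HH$ is a retract of a representable functor. Idempotents split in $KK^\Gamma$, a triangulated category with countable sums. Hence $\HH\cong KK^\Gamma(D,-)$ for some $D$.

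By Theorem \ref{units} and \eqref{RD}, there is a natural isomorphism $\HH(A)\cong\HH(A\otimes L\otimes D)$. Take $A=\Ind_K^\Gamma B$ with $K$ finite. Both coefficient algebras are then algebras over $\Gamma/K$. Lemma \ref{proper}, imprimitivity and the Green--Julg theorem give a natural isomorphism
\[
KK^K(\C,B)\cong KK^K(\C,B\otimes L\otimes D).
\]
By the Yoneda lemma it is $b\mapsto b\otimes t$ for some $t\in KK^K(\C,L\otimes D)$. Taking $B=S^jC(K/K')$ and using self-duality, we see that $t$ is a weak equivalence.

By (B2), there is a weak equivalence $L_0\to L$ in $KK^K$ with $L_0\in\CC_K$. Tensoring with a generator preserves weak equivalences, by self-duality. Since the generators are compact, so does tensoring with any object of $\CC_K$. Hence $L_0\otimes D\to L\otimes D$ is a weak equivalence, and $t$ lifts to a weak equivalence $\C\to L_0\otimes D$. Both objects lie in $\CC_K$, so the lift is an isomorphism. Thus $D$ is invertible in $KK^K$.

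Conversely, suppose that $D$ represents $\HH$ and has an inverse $D_K^{-1}$ in each $KK^K$. Consider the functor $B\mapsto KK^\Gamma(B\otimes D,\C)$ on $\CC_\Gamma$. Its value on $S^jC_0(\Gamma/K)$ is the countable group $KK^K(S^j\C,D_K^{-1})$. By (B2), it is represented by some $L\in\CC_\Gamma$, with universal element $\epsilon\in KK^\Gamma(L\otimes D,\C)$. Taking $B$ to be induced from $K$, we see that $(L,\epsilon)$ also represents the functor $KK^K(-\otimes D,\C)$ on $\CC_K$.

Being invertible, $D$ is compact in $\CC_K$. So $D_K^{-1}\in\CC_K$ by (B3), and $D_K^{-1}$ with its evaluation map represents the same functor. Therefore $\epsilon$ is an isomorphism in $KK^K$ for every finite $K$. It follows that $1_A\otimes\epsilon$ is a weak equivalence in $KK^\Gamma$ for every $A$, and so induces a bijection on $KK^\Gamma(D,-)=\HH$. Thus $(L,D,\epsilon)$ is an inverse pair. By \eqref{RD}, $u$ is a fundamental class, and Theorem \ref{units} applies.
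\end{proof}

An algebra $D$ in the bootstrap class is invertible in $KK$ if and only if $K_0(D)\oplus K_1(D)\cong\Z$. Sufficiency follows from the universal coefficient theorem. If $D\otimes D'\cong\C$, the K\"unneth theorem embeds $K_*(D)\otimes K_*(D')$ in $\Z$ with torsion cokernel. This tensor product is then infinite cyclic, which forces $K_*(D)\cong\Z$.

\begin{proof}[Proof of Theorem \ref{discrete}(2)]
We must show that $H^*(\Gamma;\Q\Gamma)$ is one-dimensional, and that $\Q$ has a finite resolution by finitely generated projective $\Q\Gamma$-modules. Let $C_n$ be the rational chain complex of $Z_n$. It is a perfect complex of $\Q\Gamma$-modules, whose dual $C_n^\vee$ computes $H^*_c(Z_n;\Q)$. The homotopy colimit of the $C_n$ is $\Q$.

By \eqref{pro}, the tower $K_*(D_n)\otimes\Q=\bigoplus_kH^k_c(Z_n;\Q)$ is pro-isomorphic to $K_*(D)\otimes\Q$. The latter is one-dimensional, by part (1) for the trivial subgroup. So the towers $H^k_c(Z_n;\Q)$ satisfy the Mittag-Leffler condition, and
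\[
H^*(\Gamma;\Q\Gamma)=\prod_k\varprojlim_nH^k_c(Z_n;\Q)\cong\Q.
\]

The rationalized K-theory spectrum of a $\Gamma$-algebra, with its $\Gamma$-action, is an object $\mathbb K(A)$ of the derived category of $\Q\Gamma$. The functor $\mathbb K$ is homotopy invariant, stable and split exact, so it factors through $KK^\Gamma$ by the universal property \cite[Theorem 6.6]{Me}. The Chern character identifies $\mathbb K(D_n)$ with $\bigoplus_{j\in\Z}C_n^\vee[2j]$, and the maps $r_{mn}$ act diagonally.

Take the component of $\mathbb K(p_nq)$ between the summands with $j=0$, and dualize. We obtain morphisms $s_n\colon C_n\to C_1$. By \eqref{pro} they are compatible, and the composite $C_n\to C_1\to C_m$ is the inclusion for $m$ large. So they extend to a morphism $\Q\to C_1$ from the homotopy colimit. Its composite with the augmentation $C_1\to\Q$ fixes the class of a vertex, and hence is the identity. Thus $\Q$ is a retract of a perfect complex, and so is perfect.
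\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}(3)]
Here $\Gamma$ is torsion-free and $D=C_0(E\Gamma)$ represents $\HH$. So the criterion follows from (1). For a Poincar\'e duality group $H^*_c(E\Gamma;\Z)\cong\Z$, and the Atiyah--Hirzebruch spectral sequence gives $K^*(E\Gamma)\cong\Z$. It remains to construct the example.

There is a connected finite complex $Y$ with $\widetilde K^*(Y)=0$ and with torsion in its homology: take the cone of an Adams self-map of a Moore space \cite[Theorem 1.7]{Ad}. Let $Q$ be a regular neighbourhood of $Y$ in $\R^m$, with $m$ large, and let $N=\partial Q$. By general position $H_*(N;\Z)$ has torsion. By Lefschetz duality,
\[
\widetilde K^*(N)\cong K^{*+1}(Q,N)\cong K_{m-1-*}(Q)\cong\Z,
\]
generated by the Thom class of a point of $N$. Hence the complement of a point in $N$ has trivial reduced K-theory.

Give $N$ a flag PL triangulation with vertex set $I$. Let $W$ be the associated right-angled Coxeter group and $\Sigma$ its Davis complex. The commutator subgroup $\Gamma$ of $W$ acts freely and cocompactly on the contractible complex $\Sigma$. We use the description of $\Sigma$ in \cite{Da}. It is a locally finite union of chambers $wP$, with $P$ the cone on $N$. For $J\subset I$, the union $P^J$ of the mirrors indexed by $J$ is homotopy equivalent to the full subcomplex of $N$ on $J$. The set $I(w)=\{s\in I:\ell(ws)<\ell(w)\}$ spans a simplex, and is empty only for $w=1$.

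List the elements $w_1=1,w_2,\dots$ of $W$ by nondecreasing length, and let $U_k=\Sigma\setminus\bigcup_{i>k}w_iP$. These open sets exhaust $\Sigma$. The chambers through a point correspond to a coset of a finite special subgroup, and this coset has a unique longest element. It follows that
\[
U_k\setminus U_{k-1}\cong P\setminus P^{I\setminus I(w_k)}.
\]
Up to a shift of degree, the K-theory of this space is $\widetilde K^*(N)$ for $k=1$. For $k>1$ it is the reduced K-theory of the complement of a simplex in $N$, which is zero. Therefore $K^*(\Sigma)\cong\Z$.

On the other hand, the main theorem of \cite{Da} gives $H^*_c(\Sigma;\Z)\cong\bigoplus_wH^*(P,P^{I\setminus I(w)})$. The summand for $w=1$ is $\widetilde H^{*-1}(N;\Z)$, which has torsion. So $\Gamma$ is not a Poincar\'e duality group over $\Z$.
\end{proof}

\section{Transferring products via the Baum--Connes map}

\begin{proof}[Proof of Theorem \ref{transfer}]
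(1) Given $\star$, put $\theta_{Z,Z'}=1_Z\star1_{Z'}$. This is an element of $\Theta(G;L)$. By \eqref{yoneda},
\[
\mu(\xi_*e_Z\cdot_\theta\eta_*e_{Z'})=(\xi\otimes1\otimes\eta)_*(1_Z\star1_{Z'})=\mu(\xi_*e_Z)\star\mu(\eta_*e_{Z'}).
\]
So $\star$ extends $\cdot_\theta$. Evaluating on $(e_Z,e_{Z'})$ shows that no other $\theta$ is possible.

(2) If $s\mu=1$, put $a\star b=\mu(s(a)\cdot s(b))$. This extends the given product. It is associative because $s(a\star b)=s(a)\cdot s(b)$.

(3) Let $\star$ extend a product with unit $e=[X,x]$. For $a\in\FF(A)$, the class $a\star x$ lies in $\FF(A\otimes L\otimes C_0(X)\otimes L')$. Define
\[
s(a)=[X,\epsilon_*(a\star x)]\in\HH(A).
\]
Then $s$ is natural, and naturality of $\star$ with respect to $D_X$ gives
\begin{equation}\label{split}
\mu s(a)=\epsilon_*(a\star\mu(e)).
\end{equation}
Hence $\mu s\mu(h)=\mu\epsilon_*(h\cdot e)=\mu(h)$ for all $h$. By Lemma \ref{proper} it follows that $s\mu(e_Z)=e_Z$, and then $s\mu=1$ by Proposition \ref{colimit}. Together with (2), this proves the first assertion.

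If $\mu(e)$ is a unit, \eqref{split} also gives $\mu s=1$, so $\mu$ is bijective. Conversely, if $\mu$ is bijective, it transports the product and its unit.
\end{proof}

\begin{corollary}\label{Lie}
Let $G$ be a closed subgroup of a Lie group with finitely many components. Every $L$-product on $K^{geo}_0(G;-)$ extends to an associative product on $K_0(-\rtimes_rG)$.
\end{corollary}

\begin{proof}
Let $E$ be the quotient of the ambient group by a maximal compact subgroup, and let $X=TE$. Kasparov \cite[Theorem 5.7]{Ka} gives $\eta\in KK^G(\C,C_0(X))$ with $\eta\circ D_X=1$. By Step 1 of Proposition \ref{manifold}, $a\mapsto[X,(\eta\otimes1)_*a]$ is a natural left inverse of $\mu$.
\end{proof}

No case of the surjectivity of $\mu$ is used here. The last condition in Theorem \ref{transfer} can fail. Sapir \cite{Sa} constructed a closed aspherical manifold whose fundamental group does not satisfy the Baum--Connes conjecture with coefficients. This group has unital products by Theorem \ref{discrete}(3), and none of them extends with its unit.

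\section{The total twisted K-groups}

Let $\alpha$ run over the group of Morita classes of twistings, and put
\[
K^{geo}_{TW,*}(G)=\bigoplus_\alpha K^{geo}_*(G,\alpha),\qquad K_{TW,*}(G)=\bigoplus_\alpha K_*(C^*_r(G,\alpha)).
\]
To multiply in these groups one needs representatives $A_\alpha$ and equivalences $A_\alpha\otimes A_\beta\cong A_{\alpha+\beta}$ which are associative and commutative in $KK^G$. These exist. Twistings, with the $KK^G$-classes of equivariant Morita equivalences as arrows, form a Picard category. It is strictly commutative, since the flip of $A_\alpha\otimes A_\alpha$ is the identity. By \cite[\S1.4]{De}, it is therefore associated with a two-term complex of abelian groups. Such a complex is quasi-isomorphic to one with zero differential, and this gives the required choices. We fix them.

\begin{corollary}
Let $G$ be a Hausdorff Lie groupoid and let $\theta\in\Theta(G;\one)$.
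\begin{enumerate}
\item Formula \eqref{correct} makes $K^{geo}_{TW,*}(G)$ an associative ring, graded by the degree and by the twisting.
\item If $\cdot_\theta$ has a unit in $K^{geo}_0(G;\one)$, for the inverse pair $(\one,\one,1)$, the ring is unital and graded commutative. Such a $\theta$ exists whenever the classifying space for proper actions can be chosen to be a $G$-compact admissible manifold.
\item If $\mu$ has a natural left inverse, for instance for the groups of Corollary \ref{Lie}, then $K_{TW,*}(G)$ is an associative ring and the total assembly map is a split injective ring homomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems \ref{main}, \ref{units} and \ref{transfer} and Proposition \ref{manifold} to the coefficients $S^iA_\alpha$, and use Bott periodicity. The sign in (2) arises because the flip of $C_0(\R)\otimes C_0(\R)$ is $-1$ in $KK$.
\end{proof}

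\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams. On the groups $J(X)$. IV. \emph{Topology}, 5:21--71, 1966.

\bibitem{AR} A.~Adem and Y.~Ruan. Twisted orbifold K-theory. \emph{Comm. Math. Phys.}, 237:533--556, 2003.

\bibitem{BCV} N.~B\'arcenas, P.~Carrillo Rouse, and M.~Vel\'asquez. Multiplicative structures and the twisted Baum--Connes assembly map. arXiv:1501.05255. References are to the arXiv text.

\bibitem{BCH} P.~Baum, A.~Connes, and N.~Higson. Classifying space for proper actions and K-theory of group $C^*$-algebras. \emph{Contemp. Math.}, 167:240--291, 1994.

\bibitem{BHS} P.~Baum, N.~Higson, and T.~Schick. A geometric description of equivariant K-homology for proper actions. In \emph{Quanta of maths}, Clay Math. Proc. 11, pages 1--22, 2010.

\bibitem{CW} P.~Carrillo Rouse and B.-L. Wang. Geometric Baum--Connes assembly map for twisted differentiable stacks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49, 2016. arXiv:1402.3456.

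\bibitem{Co} A.~Connes. \emph{Noncommutative geometry}. Academic Press, 1994.

\bibitem{CS} A.~Connes and G.~Skandalis. The longitudinal index theorem for foliations. \emph{Publ. Res. Inst. Math. Sci.}, 20:1139--1183, 1984.

\bibitem{Da} M.~W. Davis. The cohomology of a Coxeter group with group ring coefficients. \emph{Duke Math. J.}, 91:297--314, 1998.

\bibitem{De} P.~Deligne. La formule de dualit\'e globale. SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305. Springer, 1973.

\bibitem{DA} I.~Dell'Ambrogio. Equivariant Kasparov theory of finite groups via Mackey functors. \emph{J. Noncommut. Geom.}, 8:837--871, 2014.

\bibitem{tD} T.~tom Dieck. \emph{Transformation groups and representation theory}. Lecture Notes in Math. 766. Springer, 1979.

\bibitem{EM1} H.~Emerson and R.~Meyer. Equivariant representable K-theory. \emph{J. Topol.}, 2:123--156, 2009.

\bibitem{EM2} H.~Emerson and R.~Meyer. Dualities in equivariant Kasparov theory. \emph{New York J. Math.}, 16:245--313, 2010.

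\bibitem{EM3} H.~Emerson and R.~Meyer. Equivariant embedding theorems and topological index maps. \emph{Adv. Math.}, 225:2840--2882, 2010.

\bibitem{FM} C.-K. Fok and V.~Mathai. The ring structure of twisted equivariant KK-theory for noncompact Lie groups. arXiv:1903.05298.

\bibitem{FHT} D.~S. Freed, M.~J. Hopkins, and C.~Teleman. Loop groups and twisted K-theory I. \emph{J. Topol.}, 4:737--798, 2011.

\bibitem{Ka} G.~G. Kasparov. Equivariant KK-theory and the Novikov conjecture. \emph{Invent. Math.}, 91:147--201, 1988.

\bibitem{Kl} J.~R. Klein. The dualizing spectrum of a topological group. \emph{Math. Ann.}, 319:421--456, 2001.

\bibitem{LG} P.-Y. Le~Gall. Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des. I. \emph{K-Theory}, 16:361--390, 1999.

\bibitem{LO} W.~L\"uck and B.~Oliver. The completion theorem in K-theory for proper actions of a discrete group. \emph{Topology}, 40:585--616, 2001.

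\bibitem{Me} R.~Meyer. Equivariant Kasparov theory and generalized homomorphisms. \emph{K-Theory}, 21:201--228, 2000.

\bibitem{MN} R.~Meyer and R.~Nest. The Baum--Connes conjecture via localisation of categories. \emph{Topology}, 45:209--259, 2006.

\bibitem{Sa} M.~Sapir. A Higman embedding preserving asphericity. \emph{J. Amer. Math. Soc.}, 27:1--42, 2014.

\bibitem{Tu} J.-L. Tu. La conjecture de Novikov pour les feuilletages hyperboliques. \emph{K-Theory}, 16:129--184, 1999.

\bibitem{Tu2} J.-L. Tu. Groupoid cohomology and extensions. \emph{Trans. Amer. Math. Soc.}, 358:4721--4747, 2006.

\bibitem{TX} J.-L. Tu and P.~Xu. The ring structure for equivariant twisted K-theory. \emph{J. Reine Angew. Math.}, 635:97--148, 2009.

\bibitem{TXL} J.-L. Tu, P.~Xu, and C.~Laurent-Gengoux. Twisted K-theory of differentiable stacks. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 37:841--910, 2004.

\end{thebibliography}

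\end{document}
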